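\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\sd}{\mathsf d_\eps}
\newcommand{\sfa}{\mathsf a}
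\newcommand{\sfb}{\mathsf b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[The distance between the Polaron measure and the Pekar process]{The distance between the Polaron measure and the Pekar process on all time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small{\bf Abstract:}
The {\it Polaron measure} $\hP_\eps$ is the infinite volume limit of three dimensional Brownian increments weighted by
$$\exp\bigg\{\frac12\int_{-T}^T\int_{-T}^T\frac{\eps\e^{-\eps|t-s|}}{|\om_t-\om_s|}\,\d s\,\d t\bigg\}.$$
Mukherjee and Varadhan showed that, as $\eps\to0$, it converges weakly to the increments of the stationary {\it Pekar process}. We prove that the total variation distance $\sd(L)$ between the two laws on a time interval of length $L$ satisfies
$$\e^{-C\eps L}\le 1-\sd(L)\le\e^{-c\eps L}$$
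for all small $\eps$ and all $L\ge1$. So the exact rate of convergence is $\eps L$, and the Pekar approximation holds if and only if $\eps L\to0$. On the critical scale we compute $\lim_{\eps\to0}\sd(\tau/\eps)$. It is the distance between two Gaussian measures given by the spectrum of the Pekar Hessian.}
\end{quote}

\section{Introduction and motivation}

An electron in an ionic crystal polarizes the lattice and is then attracted by the polarization it has created. In Feynman's treatment \cite{F55} of this {\it Polaron problem} the lattice is integrated out. What remains is a Brownian path in $\R^3$ with the retarded self-attraction $\alpha\e^{-|t-s|}/|\om_t-\om_s|$. After Brownian scaling, with $\eps=\alpha^{-2}$, the path measure is
\begin{equation}\label{polaron}
\d\hP_{\eps,T}=\frac{\e^{\cH_{[-T,T]}}}{Z(2T)}\,\d\P,\qquad \cH_I=\frac12\int_I\int_I\frac{\eps\e^{-\eps|t-s|}}{|\om_t-\om_s|}\,\d s\,\d t,
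\end{equation}
where $\P$ is the law of Brownian increments. {\it Strong coupling} means $T\to\infty$ and then $\eps\to0$. Donsker and Varadhan \cite{DV83} proved that $g(\eps)=\lim_n n^{-1}\log Z(n)$ tends to Pekar's constant
\begin{equation}\label{pekar}
g_0=\sup_{\|\psi\|_2=1}\bigg\{\iint\frac{\psi^2(x)\psi^2(y)}{|x-y|}\,\d x\,\d y-\frac12\|\nabla\psi\|_2^2\bigg\}>0 ,
\end{equation}
and Lieb \cite{L76} showed that the positive maximizer is unique up to translations.

The limit $\hP_\eps=\lim_T\hP_{\eps,T}$ was constructed in \cite{MV20a,BP22}. Spohn \cite{Sp87} had predicted that for small $\eps$ it resembles the {\it Pekar process}, the stationary diffusion with generator $\frac12\Delta+(\nabla\psi/\psi)\cdot\nabla$, which also arises from the mean-field model \cite{BKM17}. Mukherjee and Varadhan \cite{MV18,MV20b} confirmed this by proving weak convergence of the increments. Their proof rests on compactness. It gives no rate and concerns fixed time intervals.

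Since then the energy and the effective mass have been determined much more precisely. Improving on \cite{LT97}, Brooks and Seiringer \cite{BS1} found the term of order $\eps$ in $g(\eps)$, and the works \cite{Se24,BMSV,BS2,Br} led to the Landau--Pekar formula for the mass. For the path measure, \cite[Theorem 2.1]{BMSV} identifies the limiting law of a single increment, averaged over times of order $1/\eps$. We know of no earlier rate of convergence for $\hP_\eps$, and of no comparison of the two path laws on growing intervals. This article settles both questions.

The answer has a simple interpretation. The particle moves in the Coulomb potential of its own occupation measure, averaged over a time $1/\eps$. This potential fluctuates by $\sqrt\eps$. An observer who watches for a time $L$ can resolve changes of size $L^{-1/2}$, so the relevant parameter is $\eps L$. The fluctuations are centred, and therefore they change probabilities by $\eps L$ rather than $\sqrt{\eps L}$. When $\eps L$ is large, the observer sees that the centre of the Polaron wanders, whereas that of the Pekar process does not.

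\section{Main results: Sharp rate and crossover in strong coupling}

\subsection{Notation.}
Let $\cF_I$ be the $\sigma$-algebra of the increments in $I$. We write $\E$ for expectation under $\hP_\eps$, and $\bQ f$ or $\bQ[f]$ for other measures $\bQ$. Positive constants $c,C,\gamma$ do not depend on $\eps$ or $L$, and $\eps$ is always small. Let $\psi$ be the positive radial maximizer in \eqref{pekar}, $\rho=\psi^2$, and $\Q$ the law of the stationary Pekar process. We study
$$\sd(L)=\sup_{B\in\cF_{[0,L]}}|\hP_\eps(B)-\Q(B)|,$$
which is nondecreasing in $L$.

Let $\fh=\{u\in L^6(\R^3):\nabla u\in L^2\}$, with $\|u\|^2=\frac1{4\pi}\int|\nabla u|^2$ and scalar product $\la\cdot,\cdot\ra$. For a measure $\mu$ put $V_\mu=\mu\star|x|^{-1}$, and put $V_x=V_{\delta_x}$. Then
\begin{equation}\label{coulomb}
\la V_\mu,u\ra=\int u\,\d\mu,\qquad\|V_\mu\|^2=\iint\frac{\mu(\d x)\mu(\d y)}{|x-y|}=\frac1{2\pi^2}\int\frac{|\hat\mu(k)|^2}{|k|^2}\,\d k .
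\end{equation}
Although $V_x\notin\fh$, time integrals of $V_{\om_t}$ belong to $\fh$. We also use $\fb=L^2+L^\infty$, normed so that $|u|_\fb\le\|u\|$. Note that $|V_\mu|_\fb\le C|\mu|(\R^3)$.

For $\Phi\in\fb$ let $\Lambda(\Phi)$ be the top of the spectrum of $\frac12\Delta+\Phi$, and $\psi_\Phi$ the positive normalized eigenfunction when it exists. The {\it Pekar potential} is $U=2V_\rho$, and $U_y=U(\cdot-y)$. The Euler--Lagrange equation says that $\psi=\psi_U$ and $\lambda:=\Lambda(U)=g_0+\|V_\rho\|^2$. Finally, let $\cS$ be the derivative at $u=0$ of $u\mapsto2V_{\psi^2_{U+u}}$. As shown in Section \ref{sec-schr}, $\cS$ is a positive trace class operator on $\fh$ with eigenvalues $1=s_1=s_2=s_3>s_4\ge\dots>0$, and $1-\cS$ is the Pekar Hessian. Put $\kappa_j=\sqrt{1-s_j}$.

\subsection{Main results.}

\begin{theorem}[Sharp distance on all time scales]\label{thm1}
There are $\eps_0,c,C>0$ such that for all $\eps\le\eps_0$ and $L\ge1$,
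$$\e^{-C\eps L}\le1-\sd(L)\le\e^{-c\eps L}.$$
In particular $\sd(L)$ is bounded above and below by constant multiples of $\min(1,\eps L)$.
\end{theorem}

To describe the critical scale, take independent processes $B_j,Y_j$, $j\ge1$. All $B_j$ and $Y_1,Y_2,Y_3$ are standard Brownian motions. For $j\ge4$, $Y_j$ is centred Gaussian with covariance $s_j\e^{-\kappa_j|t-s|}/(2\kappa_j)$. Given a sequence $x=(x_j)$ of paths on $[0,\tau]$, let $\Pi x$ be obtained by replacing $x_j(t)$ with $x_j(t)-tx_j(\tau)/\tau$ for $j\le3$. Let $\Theta(\tau)$ be the total variation distance between the laws of $\Pi B$ and $\Pi(B+\int_0^\cdot Y\,\d t)$.

\begin{theorem}[The crossover]\label{thm2}
For every $\tau>0$, $\ \lim_{\eps\to0}\sd(\tau/\eps)=\Theta(\tau)$.
\end{theorem}

\begin{remark}
On a fixed interval, the convergence in \cite[Theorem 2.2]{MV18} thus holds in total variation, with the exact rate $\eps=\alpha^{-2}$. It persists precisely for $L=o(1/\eps)$, and the two laws become singular precisely when $\eps L\to\infty$. We do not determine the best constants $c,C$, or the limit of $\sd(L)/\eps$ for fixed $L$.
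\end{remark}

\begin{remark}
The $\kappa_j$ are the frequencies in the energy correction of \cite{BS1}, and $Y_1,Y_2,Y_3$ describe the diffusion of the centre foreseen in \cite{Sp87}. In real time, corrections to the Pekar ansatz appear on the same scale \cite{LMRSS}. The rate $\eps L$ is analogous to the rate $k/n$ for $k$ out of $n$ mean-field particles; see \cite{BZ99,La22}, and \cite{JKL} for $k$ proportional to $n$. Proposition \ref{apriori} combines the completion of the square behind \cite{LT97} with an adiabatic approximation. Proposition \ref{MW} is an entropic Mermin--Wagner argument in the spirit of \cite{FP81}.
\end{remark}

After recalling what we use from the literature, we study potentials near $U$ in Section \ref{sec-schr}. Section \ref{sec-apriori} shows that the potential seen by the Polaron is within $\sqrt\eps$ of a translate of $U$. The two theorems are proved in Sections \ref{sec-thm1} and \ref{sec-thm2}.

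\subsection{Review: The infinite volume measure and stability in Pekar's problem.}
By \cite{MV20a} and \cite[Theorem 2.2, Corollary 2.5]{BP22}, $\hP_{\eps,T}\to\hP_\eps$ in total variation on $\cF_I$ for each bounded $I$, and $\hP_\eps$ has stationary increments. It inherits invariance under time reversal and under $\om\mapsto-\om$.

For a law $\bQ$ with stationary increments, let $H(\bQ)$ be its specific entropy relative to $\P$. Then $NH(\bQ)$ is the mean entropy on $\cF_{[0,N]}$ of $\bQ$ conditioned on $\cF_{(-\infty,0]}$; see \cite{DV4} and \cite[Lemma 2.1]{MV18}.

Put $\dist(\Phi)=\inf_y\|\Phi-U_y\|$. Building on \cite{Le09}, Feliciangeli, Rademacher and Seiringer \cite[Lemma 2.7]{FRS} proved an inequality which in our units reads
\begin{equation}\label{coercive}
\fe(\Phi):=g_0+\tfrac14\|\Phi\|^2-\Lambda(\Phi)\ \ge\ c_0\dist(\Phi)^2\qquad(\Phi\in\fh),
\end{equation}
with $c_0>0$. We also use the invariance principle for additive functionals of reversible Markov processes \cite{KV86}.

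\section{Some results for potentials near the Pekar potential}\label{sec-schr}

\begin{lemma}\label{short}
Consider Brownian motion, or a Brownian bridge with arbitrary endpoints, on an interval $I$ of length at most $N$, and let $\sup_t|\Phi_t|_\fb\le M$. Then $\int_I|\Phi_t(\om_t)|\,\d t/M$ and $\|\int_IV_{\om_t}\d t\|^2$ have exponential moments of every order, bounded in terms of $N$ and the order.
\end{lemma}
\begin{proof}
The first claim is Khasminskii's lemma \cite{Si82}, since a Gaussian density of variance $t$ has $L^2$ norm $Ct^{-3/4}$. For Brownian motion, It\^o's formula gives $|\int_I\e^{ik\cdot\om_t}\d t|\le4|k|^{-2}+2|k|^{-1}|M_k|$, where $M_k$ is a martingale with quadratic variation at most $N$. Insert this in \eqref{coulomb} for $|k|>K$, and use the trivial bound for $|k|\le K$. Jensen's inequality for the measure $|k|^{-4}\d k$ on $\{|k|>K\}$, whose mass is $C/K$, gives the second claim. For bridges the moments are largest when the endpoints coincide, because the Coulomb kernel and Gaussian densities have positive Fourier transforms. Each half of such a bridge has a bounded density with respect to Brownian motion.
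\end{proof}

The eigenvalue $\lambda>0$ is simple and isolated, and $u\in\fb$ maps $H^2$ to $L^2$ with norm at most $C|u|_\fb$. By analytic perturbation theory there is $\delta>0$ such that $\Lambda(U+u)$ and $\psi_{U+u}\in H^2\subset L^\infty$ are bounded analytic functions on the complex ball $|u|_\fb<4\delta$. We shall decrease $\delta$ when necessary. For real $u$ in this ball, $\Phi=U+u$ and $S^\Phi_t=\e^{t(\frac12\Delta+\Phi-\Lambda(\Phi))}$, we have
\begin{gather}
\big(\varphi,(\Lambda(\Phi)-\tfrac12\Delta-\Phi)\varphi\big)_{L^2}\ge\gamma\|\varphi\|_{H^1}^2\qquad(\varphi\perp\psi_\Phi),\label{gap}\\
\|S_t^\Phi(x,\cdot)-\psi_\Phi(x)\psi_\Phi\|_2\le C\e^{-\gamma t}\quad(t\ge1),\qquad c\,\e^{-|x|^2}\le\psi_\Phi(x)\le C\e^{-\gamma|x|}.\label{kernel}
\end{gather}
The kernel bound follows from \eqref{gap} and Lemma \ref{short}. The upper bound on $\psi_\Phi$ is the Agmon estimate \cite{Si82}. The lower bound follows from $\psi_\Phi=S_1^\Phi\psi_\Phi$ and Jensen's inequality in the Feynman--Kac formula.

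Let $\Q^\Phi$ be the stationary diffusion with drift $\nabla\log\psi_\Phi$. Its bridge $\Q^\Phi_{x,x'}$ on an interval $I$ is the Brownian bridge weighted by $\exp\int_I\Phi(\om_t)\d t$. Put
$$R=\eps^{-1/10},$$
and call $x$ {\it admissible} if $|x|\le\log^2(1/\eps)$. Let $x,x'$ be admissible and $|I|\ge2R$, and let $I_1$ be the set of times in $I$ at distance at least $\sqrt R$ from $\partial I$. Then \eqref{kernel} gives
\begin{equation}\label{bridge}
\tfrac12\le\frac{S^\Phi_{|I|}(x,x')}{\psi_\Phi(x)\psi_\Phi(x')}\le2,\qquad\|\Q^\Phi_{x,x'}-\Q^\Phi\|_{\rm TV}\le\eps^{10}\ \text{ for the path on }I_1 .
\end{equation}

The map $y\mapsto U_y\in\fh$ is smooth, and $\|U_y-U\|\ge c(1\wedge|y|)$. Hence every $\Phi$ with $\dist(\Phi)<\delta$ has a unique nearest point $U_{z(\Phi)}$. The map $z$ is locally Lipschitz with a uniform constant, it commutes with translations and with $x\mapsto-x$, and $\Phi(\cdot+z(\Phi))-U$ is orthogonal to the $\partial_iU$.

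Since $V:L^{6/5}\to\fh$ is bounded, $2V_{\psi^2_{U+u}}=U+\cS u+O(|u|_\fb^2)$ in $\fh$, and $\cS:\fb\to\fh$ is bounded. Perturbation theory gives $\la u,\cS u\ra=4(u\psi,r\,u\psi)_{L^2}$, where $r$ is the inverse of $\lambda-\frac12\Delta-U$ on $\psi^\perp$. This is twice the asymptotic variance of $\int u(\om_t)\d t$ under $\Q$. It also gives $\fe(U+u)=\frac14\la u,(1-\cS)u\ra+O(\|u\|^3)$. So by \eqref{coercive} and translation invariance,
\begin{equation}\label{hessian}
1-\cS\ge4c_0\ \text{ on }\{\partial_1U,\partial_2U,\partial_3U\}^\perp,\qquad\cS\partial_iU=\partial_iU .
\end{equation}
Lemma \ref{subgauss} below and Fatou's lemma show that $\cS$ is trace class.

\begin{lemma}\label{analytic}
Let $L\ge1$, let $F$ be a function of the path on $[0,L]$ with $|F|\le1$, and put $A_F(u)(x)=\psi_{U+u}(x)\Q^{U+u}[F\,|\,\om_0=x]$. There is a linear map $A_F':\fb\to L^2$ of norm at most $C\sqrt L$ such that
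$$\|A_F(u)-A_F(0)-A_F'u\|_2\le CL|u|_\fb^2\qquad(u\text{ real},\ |u|_\fb\le\delta).$$
The same holds for $u\mapsto\Q^{U+u}F$. In particular $|\Q^{U+u}F-\Q F|\le C\sqrt L|u|_\fb$.
\end{lemma}
\begin{proof}
$A_F(u)(x)$ is the expectation of $F\exp\{\int_0^L(U+u)(\om_t)\d t-L\Lambda(U+u)\}\psi_{U+u}(\om_L)$ for Brownian motion started at $x$. It is therefore analytic in $u$. Its $L^2$ norm is at most
$$C\exp\{L[\Lambda(U+{\rm Re}\,u)-{\rm Re}\,\Lambda(U+u)]\}\le C\e^{CL|u|_\fb^2},$$
because $\Lambda$ is analytic and is real for real arguments. Cauchy's estimates on the ball of radius $2\delta/\sqrt L$ bound $A_F'$ and prove the claim for $|u|_\fb\le\delta/\sqrt L$. For larger real $u$ use $\|A_F(u)\|_2\le1$. Finally, $\Q^{U+u}F=\int\psi_{U+u}A_F(u)$.
\end{proof}

Put $\xi_t=V_{\om_t}-V_\rho$ and
\begin{equation}\label{q}
q_I=\frac\eps2\int_I\int_I\e^{-\eps|t-s|}\la\xi_t,\xi_s\ra\,\d s\,\d t=\frac\eps2\int_\R\Big\|\int_I\e^{iwt}\xi_t\,\d t\Big\|^2\frac{\eps\,\d w}{\pi(\eps^2+w^2)} .
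\end{equation}

\begin{lemma}\label{subgauss}
Let $\|\Phi-U\|\le D\le\delta$ and $|I|=\ell\ge1$. Let $p:I\to\mathbb C$ be piecewise continuous with $|p|\le1$. Then
$$\Q^\Phi\exp\bigg\{\frac{c\,\|\int_Ip(t)\xi_t\,\d t\|^2}{\ell+\ell^2D^2}\bigg\}\le C,\qquad\Q^\Phi\exp\bigg\{\frac{c\,q_I}{\eps(\ell+\ell^2D^2)}\bigg\}\le C .$$
If $\ell\ge2R$, the same holds for $\Q^\Phi_{x,x'}$ with admissible $x,x'$.
\end{lemma}
\begin{proof}
The second bound follows from the first by \eqref{q} and Jensen's inequality. Let $\sigma=\psi_\Phi^2$. Since $\|V_\sigma-V_\rho\|\le CD$, it suffices to prove the first bound with $V_\sigma$ in place of $V_\rho$ and with denominator $\ell$.

Let $h(x)={\rm Re}(a\e^{ik\cdot x})$ with $|a|\le1$, and let $\varphi\ge0$ be normalized in $L^2$. Integrating by parts when $|k|\ge1$, we get $|\int h(\varphi^2-\sigma)|\le C(1+|k|)^{-1}\|\varphi-\psi_\Phi\|_{H^1}$. The quadratic form in \eqref{gap} is at least $c\|\varphi-\psi_\Phi\|^2_{H^1}$. Hence
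$$\Lambda(\Phi+sh)-\Lambda(\Phi)-s\int h\sigma\le\frac{Cs^2}{1+|k|^2}\qquad(s\in\R).$$
The $L^2$ norm of a Feynman--Kac propagator is at most the exponential of the time integral of the top of the spectrum. So the real and imaginary parts of $Z_k=\int_Ip(t)(\e^{ik\cdot\om_t}-\hat\sigma(k))\d t$ have Laplace transforms at most $\exp\{Cs^2\ell/(1+|k|^2)\}$. Thus $\Q^\Phi\exp\{c(1+|k|^2)|Z_k|^2/\ell\}\le C$. Now use \eqref{coulomb} and Jensen's inequality for the finite measure $|k|^{-2}(1+|k|^2)^{-1}\d k$.

For the bridge, the same propagator bound applies on $I_1$, at the price of the factor $\|S^\Phi_{\sqrt R}(x,\cdot)\|_2\|S^\Phi_{\sqrt R}(x',\cdot)\|_2/S^\Phi_\ell(x,x')\le8$. The set $I\setminus I_1$ consists of $O(\sqrt\ell)$ intervals of length at most one. On each of them we condition on the endpoints and use Lemma \ref{short}. Jensen's inequality combines these bounds.
\end{proof}

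By \eqref{gap}, $\Q$ is exponentially mixing in $L^2$. Let $Y=\int p\,\xi\,\d t$ be an integral over an interval of length at most one, at distance $j$ from a time $s$. It is centred and has bounded moments. Interpolation between $L^2$ and $L^8$ gives
\begin{equation}\label{mix}
\big\|\Q[Y\,|\,\om_s]\big\|_{L^4(\Q;\fh)}\le C\e^{-\gamma j}.
\end{equation}

\begin{lemma}\label{cov}
Let $J\subset I$ be intervals with $|J|=L\ge1$. If $f$ depends on the path on $J$, then $|\Cov_\Q(f,q_I)|\le C\eps L\|f\|_{L^2(\Q)}$.
\end{lemma}
\begin{proof}
Assume $\Q f=0$ and $\|f\|_2=1$. Cut $I\setminus J$ into blocks of length at most one, indexed on each side by their distance $j=0,1,\dots$ from $J$. The kernel $\e^{-\eps|t-s|}$ factorizes on two disjoint intervals. So $q_I$ is the sum of $q_J$, the $q$'s of the blocks, and terms $\eps\la Y,Y'\ra$, where $Y,Y'$ are integrals as in Lemma \ref{subgauss} over two different pieces.

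By that lemma, $q_J$ contributes $O(\eps L)$. By mixing, the $q$ of block $j$ contributes $O(\eps\e^{-\gamma j})$. By \eqref{mix} and H\"older's inequality, the pair formed by $J$ and block $j$ contributes $O(\eps\sqrt L\e^{-\gamma j})$, and two blocks on opposite sides contribute $O(\eps\e^{-\gamma\max(i,j)})$. Two blocks $i<j$ on the same side contribute $O(\eps\e^{-\gamma i})$ by mixing, and also $O(\eps\e^{-\gamma(j-i)})$ by \eqref{mix}. These bounds sum to $O(\eps L)$.
\end{proof}

\section{A priori estimates for the Polaron measure}\label{sec-apriori}

The past and the future of the path generate the potentials
$$\Phi^\pm_t=2\int_0^\infty\eps\e^{-\eps s}V_{\om_{t\pm s}}\,\d s .$$
They move with the path under spatial translations, so all scalar quantities below are functions of the increments. In finite volume the integrals stop at the boundary.

\subsection{The Gibbs property and the variational principle.}
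For $I=[a,b]$ let $\cG_I$ be generated by the differences $\om_t-\om_s$ with $s,t\notin(a,b)$.

\begin{lemma}\label{DLR}
Under $\hP_\eps$ and $\hP_{\eps,T}$, the conditional law $\nu_I$ of the path on $I$ given $\cG_I$ is the Brownian bridge from $\om_a$ to $\om_b$ weighted by $\e^{\cW_I}$, where
$$\cW_I=\frac12\int_I\big(\e^{-\eps(t-a)}\Phi_a^-+\e^{-\eps(b-t)}\Phi_b^+\big)(\om_t)\,\d t+\cH_I\ \ge0 .$$
\end{lemma}
\begin{proof}
In finite volume this is \eqref{polaron}. Discarding the times at distance more than $n$ from $I$ changes the two potentials by $O(\e^{-\eps n})$ in $\fb$. By Lemma \ref{short} it changes $\nu_I$ by $O_I(\e^{-\eps n})$ in total variation, uniformly in $T$. So the claim passes to the limit.
\end{proof}

Fix an origin in space. Put $\ell=b-a$, $A^-=\frac12(\Phi_a^--U)$ and $A^+=\frac12(\Phi_b^+-U)$. Substituting $V_{\om_t}=V_\rho+\xi_t$ and using $\lambda=g_0+\|V_\rho\|^2$, we find
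\begin{equation}\label{recentre}
\cW_I+\frac{\e^{-\eps\ell}}{4\eps}\la\Phi_a^-,\Phi_b^+\ra=\varkappa+g_0\ell+\int_I(U(\om_t)-\lambda)\,\d t+\frac{\e^{-\eps\ell}}\eps\la A^-,A^+\ra+G_I,
\end{equation}
where $\varkappa=\eps^{-1}(\frac14\la\Phi^-_a,\Phi^+_b\ra-\la A^-,A^+\ra)$ and
$$G_I=\Big\la A^-,\int_I\e^{-\eps(t-a)}\xi_t\,\d t\Big\ra+\Big\la A^+,\int_I\e^{-\eps(b-t)}\xi_t\,\d t\Big\ra+q_I .$$
Thus $\nu_I$ is the Pekar bridge weighted by $\e^{G_I}$.

Lemmas \ref{short} and \ref{DLR}, applied to intervals of length at most one, show that $\|\Phi_t^\pm\|$ is bounded in $L^2$. They also show that the part of $\Phi^\pm_t$ coming from time distances above $n$ is $O(\e^{-\eps n})$ in $L^2$. Both bounds are uniform in $T$.

For $\bQ$ with stationary increments and $H(\bQ)<\infty$, a direct computation gives
\begin{equation}\label{energy}
\tfrac12\bQ[\Phi_0^-(\om_0)]=\tfrac14\bQ\|\Phi_0^-\|^2=\lim_n\frac{\bQ\cH_{[0,n]}}n=\int_0^\infty\eps\e^{-\eps t}\,\bQ\Big[\frac1{|\om_t-\om_0|}\Big]\d t .
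\end{equation}
This is finite by Lemma \ref{short} and the entropy inequality. Put $\cE_\eps(\bQ)=\frac14\bQ\|\Phi_0^-\|^2-H(\bQ)$. The equality in the next lemma is due to Mukherjee and Varadhan \cite[Theorem 2.3]{MV18}. We include a short proof.

\begin{lemma}\label{var}
$H(\hP_\eps)<\infty$ and $\cE_\eps(\hP_\eps)=g(\eps)\ge g_0$.
\end{lemma}
\begin{proof}
Compare $\hP_{\eps,T}$ with the product of the Polaron measures on $[-T,0]$, $[0,n]$ and $[n,T]$. The interaction between these pieces lies between $0$ and $(4\eps)^{-1}(\la\Phi_0^-,\Phi_0^+\ra+\la\Phi_n^-,\Phi_n^+\ra)$. So the relative entropy is at most $C/\eps$. The same bound then holds for the entropy of $\hP_\eps$ on $\cF_{[0,n]}$ relative to $Z(n)^{-1}\e^{\cH_{[0,n]}}\d\P$. Dividing by $n$ proves the first two claims. By Jensen's inequality, $g(\eps)\ge\cE_\eps(\Q)$ and $\Q\|\Phi_0^-\|^2\ge\|U\|^2$. Since $H(\Q)\le\frac12\|\nabla\psi\|_2^2$, we get $\cE_\eps(\Q)\ge g_0$.
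\end{proof}

\subsection{Concentration near the Pekar potentials.}
Let $\Omega$ be the event that, for some $y$, $\|\Phi_0^--U_y\|\le\delta$ and $|\om_0-y|>\log^2(1/\eps)$.

\begin{prop}\label{apriori}
For every $\bQ$ with stationary increments and $H(\bQ)<\infty$,
$$\cE_\eps(\bQ)+\tfrac12\bQ[\fe(\Phi_0^-)]+c\,\bQ(\Omega)\le g_0+C\eps(1+H(\bQ)).$$
\end{prop}
\begin{proof}
Let $\mathcal K$ be the set of potentials $2V_\mu$ with $\mu$ a probability measure. It is convex and bounded in $\fb$, and $\Lambda\ge0$ on it. For $\Phi\in\mathcal K$ and $N\ge1$,
\begin{equation}\label{far}
S_N^\Phi1\le CN^{3/2}.
\end{equation}
Indeed, the paths with $|\om_N-\om_0|\le KN$ contribute at most $C\|S_1^\Phi\|_{2\to\infty}(KN)^{3/2}$. The others contribute at most $C^N\e^{-cK^2N}$, by Cauchy--Schwarz and Lemma \ref{short}, and we take $K$ large.

Put $\Delta(\Phi)=\inf_y|\Phi-U_y|_\fb\le\dist(\Phi)$. If $\delta$ is small and $|\Phi-U_y|_\fb\le2\delta$, then $\Lambda(\Phi)\ge3\lambda/4$, and the Brownian expectation of $\exp\{2\int_0^1|\Phi-U_y|(\om_t)\d t\}$ is at most $\e^{\lambda/2}$. Since $U$ vanishes at infinity, Cauchy--Schwarz gives $S_N^\Phi1(x)\le\e^{-N\lambda/2}(1+o(1))$ as $|x-y|\to\infty$, uniformly in $\Phi$. We fix an integer $N$ so large that $\e^{-N\lambda/2}\le\frac14$ and $2CN^{3/2}\le\e^{Nc_0\delta^2/2}$, with $C\ge1$ from \eqref{far}. Constants may now depend on $N$. Using the lower bound in \eqref{kernel} for bounded $x-y$, we obtain
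\begin{equation}\label{near}
S_N^\Phi1\le\tfrac12+C\psi_\Phi\qquad\text{if }\Delta(\Phi)\le\delta .
\end{equation}

Let $\chi\in[0,1]$ be a Lipschitz function of $\Delta(\Phi)$, equal to $1$ for $\Delta\le\delta$ and to $0$ for $\Delta\ge2\delta$. The map $\Phi\mapsto\chi\psi_\Phi+1-\chi$ is Lipschitz from $\mathcal K\subset\fb$ to $L^\infty$, and $|\Phi_N^--\Phi_0^-|_\fb\le C\eps$. So for a constant $\beta\ge1$ the functions
$$w_\Phi=\chi\psi_\Phi+1-\chi+2\beta\eps$$
satisfy $w_{\Phi_N^-}\le w_{\Phi_0^-}+\beta\eps$. Write $\Phi=\Phi_0^-$ and $w=w_\Phi$. If $\Delta(\Phi)\le\delta$, then \eqref{near} gives $S^\Phi_N(w+\beta\eps)\le(1+C\eps)w-\beta\eps/2$. On $\Omega$ we also have $w(\om_0)\le3\beta\eps$, by \eqref{kernel}. If $\Delta(\Phi)>\delta$, then \eqref{far} and \eqref{coercive} give $S^\Phi_N(w+\beta\eps)\le\e^{N\fe(\Phi)/2}w$. In all cases
$$\log\frac{S^\Phi_N(w+\beta\eps)}w(\om_0)\le C\eps+\frac N2\fe(\Phi)-\frac16\mathbf 1_\Omega .$$

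Apply the entropy inequality, conditionally on the past, to
$$\int_0^N\big(\Phi_0^-(\om_t)-\Lambda(\Phi_0^-)\big)\d t+\log w_{\Phi_N^-}(\om_N)-\log w_{\Phi_0^-}(\om_0).$$
The two logarithms are bounded and have the same mean. Hence the mean of the integral is at most $NH(\bQ)+C\eps+\frac N2\bQ[\fe(\Phi_0^-)]-\frac16\bQ(\Omega)$. Moreover
$$\int_0^N\Phi_0^-(\om_t)\,\d t\ge\int_0^N\Phi_t^-(\om_t)\,\d t-\eps\Big\|\int_0^NV_{\om_t}\d t\Big\|^2 .$$
The last term has mean at most $C\eps(1+H(\bQ))$, by Lemma \ref{short} and the entropy inequality. With \eqref{energy} we get
$$\tfrac12\bQ\|\Phi_0^-\|^2-\bQ[\Lambda(\Phi_0^-)]-H(\bQ)\le C\eps(1+H(\bQ))+\tfrac12\bQ[\fe(\Phi_0^-)]-c\,\bQ(\Omega).$$
The left side equals $\cE_\eps(\bQ)+\bQ[\fe(\Phi_0^-)]-g_0$.
\end{proof}

We define the {\it centre} $\zeta_t$ of the Polaron by smoothing once more:
$$W_t=\int_0^\infty\eps\e^{-\eps s}\Phi^-_{t-s}\,\d s,\qquad\zeta_t=\begin{cases}z(W_t)&\text{if }\dist(W_t)<\delta,\\ \om_t&\text{otherwise.}\end{cases}$$

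\begin{cor}\label{conc}
We have $g(\eps)\le g_0+C\eps$. For fixed $K$ and $|t-s|\le K/\eps$,
$$\E\|\Phi_t^\pm-U_{\zeta_s}\|^2+\E\|W_t-U_{\zeta_s}\|^2+\hP_\eps\big(|\om_t-\zeta_s|>\log^2(1/\eps)\big)\le C_K\eps .$$
Moreover $\E\|\Phi_t^+-\Phi_0^-\|^2\le C\eps(1+\eps t)$ for all $t\ge0$.
\end{cor}
\begin{proof}
Write $H=H(\hP_\eps)$. Lemma \ref{var}, \eqref{coercive} and Proposition \ref{apriori} give $H\le\frac14\E\|\Phi_0^-\|^2\le C+C\eps(1+H)$, so $H\le C$. Therefore $g(\eps)-g_0$, $\E\dist(\Phi_0^-)^2$ and $\hP_\eps(\Omega)$ are $O(\eps)$.

By Bochner's theorem, $\E\la\Phi_0^-,\Phi_t^-\ra=\int\e^{iwt}m(\d w)$ for a finite measure $m$. The potential $\Phi_0^-$ formed with $2\eps$ in place of $\eps$ equals $2\Phi_0^--\int_0^\infty2\eps\e^{-2\eps s}\Phi^-_{-s}\d s$. So Proposition \ref{apriori}, with parameter $2\eps$, gives
$$\int\frac{3w^2}{4\eps^2+w^2}\,m(\d w)=4\big(\cE_{2\eps}(\hP_\eps)-\cE_\eps(\hP_\eps)\big)\le C\eps .$$
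Consequently $\E\|\Phi_t^--\Phi_0^-\|^2\le C\eps(1+\eps^2t^2)$. We have $\Phi_0^+-\Phi_0^-=2\int_0^\infty\eps\e^{-\eps s}(\Phi^-_s-\Phi^-_0)\d s$. Hence $\E\|\Phi_0^+-\Phi_0^-\|^2$ and $\E\|W_0-\Phi_0^-\|^2$ are $O(\eps)$. Since $\|W_s-U_{\zeta_s}\|\le C\dist(W_s)$, the two second moments are bounded as claimed. The probability is at most $\hP_\eps(\Omega)+\hP_\eps(\|\Phi_t^--U_{\zeta_s}\|>\delta)$.

For the last claim fix $\om_0=0$. Under $\hP_{\eps,T}$, the future and the reflected past are independent copies coupled by the positive definite kernel $\exp\{\la\Phi_0^-,\Phi_0^+\ra/4\eps\}$. So $\E\la\Phi^-_{-s}-\Phi^-_{-t},\Phi^+_s-\Phi^+_t\ra\ge0$ for $s,t\ge0$. By stationarity, this says that $t\mapsto\E\|\Phi_t^+-\Phi_0^-\|^2$ is concave on $[0,\infty)$. It is nonnegative, and it is $O(\eps)$ on $[0,1/\eps]$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec-thm1}

\subsection{A first order expansion.}\label{sec-exp}
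Let $L\ge1$ and $\eps L\le\tau_0$, where $\tau_0$ is a small constant. Put
$$J=[-L,L],\qquad I=[a,b]=[-L-R,L+R],\qquad\ell=b-a,\qquad\eta=\eps\ell .$$
Note that $\eta^{5/4}\le C(\eps L)^{9/8}$. Until the end of Section \ref{sec-lower} the origin of space is placed at $\zeta_{-L-2R}$. Put
$$u=A^-+A^+,\qquad D=2\|A^-\|+2\|A^+\|,\qquad\Gamma=\{D\le\delta,\ \om_a\text{ and }\om_b\text{ admissible}\}.$$
These are $\cG_I$-measurable. By Corollary \ref{conc}, $\E D^2+\hP_\eps(\Gamma^c)\le C\eps$.

\begin{prop}\label{expansion}
Uniformly over functions $f$ of the path on $J$ with $|f|\le1$,
$$\E[f;\Gamma]=\E[\Q^{U+u}f;\Gamma]+\Cov_\Q(f,q_I)+O\big((\eps L)^{9/8}\big).$$
\end{prop}
\begin{proof}
Let $\Gamma'=\Gamma\cap\{\ell D^2\le\eta^{-1/2}\}$, $M=\eta(1+\ell D^2)$ and $M'=\eta\sqrt\ell D(1+\sqrt\ell D)$. On $\Gamma'$ we have $M'\le2M\le4\sqrt\eta$. Since $\E[\ell D^2]\le C\eta$,
\begin{equation}\label{moments}
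\hP_\eps(\Gamma\setminus\Gamma')\le C\eta^{3/2},\qquad\E[M^2;\Gamma']\le C\eta^2,\qquad\E[M';\Gamma']\le C\eta^{3/2}.
\end{equation}

On $\Gamma'$ write $\bar\Q=\Q^{U+u}_{\om_a,\om_b}$. By \eqref{recentre}, $\nu_I$ is $\bar\Q$ weighted by $\e^G$, where $G=G_I-\la u,\int_I\xi_t\,\d t\ra$. The difference $G-q_I$ consists of two terms $\la A^\pm,\int_Ip\,\xi\,\d t\ra$ with $|p|\le\eta$. By Lemma \ref{subgauss}, $q_I/M$ and $|G-q_I|/M'$ have bounded exponential moments of some fixed order under $\bar\Q$. For small $\tau_0$ the density $\d\nu_I/\d\bar\Q$ is thus bounded in $L^2(\bar\Q)$, so the same is true under $\nu_I$. Since $\nu_I[(f-\bar\Q f)\e^{-G}]=0$,
\begin{equation}\label{identity}
\nu_If-\bar\Q f=\nu_I\big[(f-\bar\Q f)(1-\e^{-G})\big]=\nu_I\big[(f-\bar\Q f)q_I\big]+O(M'+M^2).
\end{equation}
By \eqref{bridge} and Lemma \ref{analytic}, $|\bar\Q f-\Q^{U+u}f|\le2\eps^{10}$ and $|\Q^{U+u}f-\Q f|\le C\sqrt\ell D$.

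A first consequence is that the law of the path on $J$ is within $C\sqrt\eta$ of $\Q$ in total variation. The origin is also measurable with respect to $\cG_{[-L-2R,L+2R]}$. So we may repeat the argument with $J$ replaced by $I$, and $I$ by $[-L-2R,L+2R]$. It shows that the law of the path on all of $I$ is within $C\sqrt\eta$ of $\Q$.

Now average \eqref{identity} over $\Gamma'$. Replacing $\bar\Q f$ by $\Q f$ on its right side costs $O(\eta^{3/2})$, by \eqref{moments} and Cauchy--Schwarz. The variable $X=(f-\Q f)q_I$ depends only on the path on $I$, and $\E[X^2;\Gamma']+\Q X^2\le C\eta^2$. By Cauchy--Schwarz and the previous paragraph, $|\E[X;\Gamma']-\Q X|\le C\eta^{5/4}$. Finally, we replace $\Gamma'$ by $\Gamma$ using \eqref{moments}.
\end{proof}

\subsection{The upper bound for short intervals.}
The typical size of $u$ is $\sqrt\eps$, but its mean is much smaller.

\begin{lemma}\label{mean}
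$|\E[u;\Gamma]|_\fb\le C\eps$.
\end{lemma}
\begin{proof}
For $X\in\fh$ put $N(X)=X(\cdot+z(X))-U$ if $\dist(X)<\delta$, and $N(X)=0$ otherwise. Let $m=\E N(\Phi_0^-)$. It does not depend on $L$, and it equals $\E N(\Phi_t^\pm)$ for all $t$. By the symmetry $\om\mapsto-\om$, both $m$ and $\E[u;\Gamma]$ are even functions. So we can estimate $\fb$-norms by testing against even $h\in C_c^\infty$ with $\|h\|_1+\|h\|_2\le1$. For such $h$, the function $v=V_h$ satisfies $\|v\|+\|\nabla v\|+\|v\|_\infty\le C$. Write $v_y=v(\cdot-y)$.

{\it Step 1: Changing the centre.} For all $X\in\fh$,
\begin{equation}\label{change}
|\la v,X-U\ra-\la v,N(X)\ra|\le C\|X-U\|^2 .
\end{equation}
This is clear if $\dist(X)\ge\delta$. Otherwise, with $z=z(X)$, the difference equals $\la v-v_z,X-U_z\ra+\la v,U_z-U\ra$. Here $\|X-U_z\|\le\|X-U\|$ and $1\wedge|z|\le C\|X-U\|$. The second term is a smooth even function of $z$ that vanishes at $0$. This proves \eqref{change}. With Corollary \ref{conc} it gives
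\begin{equation}\label{means}
|\E[\Phi_t^\pm-U;\Gamma]-m|_\fb\le C\eps\quad(t\in I),\qquad|\E[u;\Gamma]-m|_\fb\le C\eps .
\end{equation}

{\it Step 2: An equation for $m$.} Take $L=1$. Let $\chi_t\in[0,1]$ be a Lipschitz function of $\dist(W_{t-1-2R})$, equal to $1$ below $\delta/4$ and to $0$ above $\delta/2$. Put $y_t=\zeta_{t-1-2R}$, so that $y_0=0$. The process
$$Y_t=\chi_t\la v_{y_t},\Phi_t^--U_{y_t}\ra$$
is bounded, stationary and absolutely continuous, so $\E\dot Y_0=0$. We have $\dot\Phi_t^-=\eps(2V_{\om_t}-\Phi_t^-)$, and $\la\nabla v,U\ra=0$ by parity. Hence
$$\dot Y_0=\eps\chi_0\big(2v(\om_0)-\la v,\Phi_0^-\ra\big)+\dot\chi_0\la v,\Phi_0^--U\ra-\chi_0\,\dot y_0\cdot\la\nabla v,\Phi_0^--U\ra .$$
Since $\dot W=\eps(\Phi^--W)$, both $\dot\chi_0$ and $\chi_0\dot y_0$ are $O(\eps^{3/2})$ in $L^2$. So the last two terms have mean $O(\eps^2)$. As $\chi_0=\mathbf 1_\Gamma$ outside an event of probability $O(\eps)$,
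$$\E\big[2v(\om_0)-\la v,\Phi_0^-\ra;\Gamma\big]=O(\eps).$$
On the other hand, Proposition \ref{expansion} and Lemma \ref{cov} give
$$\E[2v(\om_0);\Gamma]=\E\big[\la v,2V_{\psi^2_{U+u}}\ra;\Gamma\big]+O(\eps)=\E[\la v,U+\cS u\ra;\Gamma]+O(\eps).$$
With \eqref{means} we conclude that $r=m-\cS m$ satisfies $|r|_\fb\le C\eps$.

The function $\cS m\in\fh$ is even, hence orthogonal to the $\partial_iU$, and $(1-\cS)\cS m=\cS r$. By \eqref{hessian}, $\|\cS m\|\le C\|\cS r\|\le C\eps$. So $|m|_\fb\le C\eps$, and \eqref{means} finishes the proof.
\end{proof}

Let $f$ be $\cF_J$-measurable with $|f|\le1$. By Lemmas \ref{analytic} and \ref{mean},
$$|\E[\Q^{U+u}f-\Q f;\Gamma]|\le C\sqrt L\,\eps+CL\,\E D^2\le C\eps L .$$
Proposition \ref{expansion} and Lemma \ref{cov} now give $|\E f-\Q f|\le C\eps L$. Since the following bound is trivial for $\eps L>\tau_0$, we have proved
\begin{equation}\label{upper}
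\sd(L)\le C\eps L\qquad(L\ge1).
\end{equation}

\subsection{The lower bound for short intervals.}\label{sec-lower}

\begin{prop}\label{lower}
$\sd(L)\ge c\min(1,\eps L)$ for $L\ge1$.
\end{prop}
\begin{proof}
{\it Step 1: A general inequality.} Let $s\le L$ and let $F$ be $\cF_{[0,s]}$-measurable with $|F|\le1$. Put $f=F\cdot\theta F$, where $\theta$ is time reversal, and
$$\sfa=\big\|\Q[F\,|\,\om_0,\om_s]\big\|_{L^2(\Q)},\qquad\sfb=\Big\|\Q\Big[F\int_0^s\xi_t\,\d t\,\Big|\,\om_0\Big]\Big\|_{L^2(\Q;\fh)} .$$
By reversibility $\Q^{U+u}f=\|A_F(u)\|_2^2$, and $\|A_F(0)\|_2\le\sfa$. So by convexity and Lemmas \ref{analytic} and \ref{mean},
$$\E[\Q^{U+u}f-\Q f;\Gamma]\ge2\,\E\big[(A_F(0),A_F(u)-A_F(0))_{L^2};\Gamma\big]\ge-C\eps L\sfa .$$

Next, $q_I=q_{[0,b]}+\theta q_{[0,b]}+\eps\la\theta\Xi,\Xi\ra$ with $\Xi=\int_0^b\e^{-\eps t}\xi_t\,\d t$. By the Markov property, $\Cov_\Q(f,q_{[0,b]})=\Cov_\Q(F\,\Q[F|\om_0],q_{[0,b]})$. This is $O(\eps L\sfa)$ by Lemma \ref{cov}. By the Markov property and \eqref{mix},
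$$\Cov_\Q(f,\la\theta\Xi,\Xi\ra)\ge\|\Q[F\Xi|\om_0]\|_2^2-C\sfa^2 .$$
The part of $\Xi$ after time $s$ contributes at most $C\|\Q[F|\om_0,\om_s]\|_4\le C\sqrt\sfa$ to this norm, again by \eqref{mix}. Dropping the weight $\e^{-\eps t}$ on $[0,s]$ costs $C\eps L^{3/2}$. Thus Proposition \ref{expansion} yields
\begin{equation}\label{general}
\E f-\Q f\ge\E[f;\Gamma^c]+\eps\big(\sfb-C\sqrt\sfa-C\eps L^{3/2}\big)_+^2-C\eps L\sfa-C(\eps L)^{9/8}.
\end{equation}

{\it Step 2: $L\to\infty$ and $\eps L\to0$.} Take $s=L$ and
$$F=\sin\bigg(\sqrt L\,\Big(\Big\|\frac1L\int_0^LV_{\om_t}\d t\Big\|^2-\|V_\rho\|^2\Big)\bigg).$$
By Lemma \ref{subgauss}, the argument of the sine is $Z_L+O(L^{-1/2})$ in $L^2(\Q)$, where $Z_L=L^{-1/2}\la U,\int_0^L\xi_t\,\d t\ra$. The variables $Z_L$ have bounded moments and converge in law to a centred Gaussian of variance $\sigma^2=\frac12\la U,\cS U\ra>0$. So $\Q[FZ_L]\to\sigma^2\e^{-\sigma^2/2}$, which gives $\sfb\ge c\sqrt L$. Removing a time $L^{1/4}$ at both ends changes $Z_L$ by $o(1)$. So \eqref{kernel} gives $\Q[F|\om_0,\om_L]\to0$ in probability, that is, $\sfa\to0$. Since $\E[f;\Gamma^c]\ge-C\eps$, \eqref{general} shows that $\liminf\sd(2L)/(\eps L)>0$.

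{\it Step 3: $L=1$.} Let $s\le\frac12$ be small and fixed. Put $\beta_t=\om_t-\om_0-\frac ts(\om_s-\om_0)$ and
$$F=\tfrac12\big(\cos(\beta^1_{s/2}/\sqrt s)-\e^{-1/8}\big),$$
where $\beta^1$ is the first coordinate. This function is even in $\beta$ and has mean zero under every Brownian bridge on $[0,s]$. We claim that
\begin{equation}\label{claims}
\sfa\le Cs^2,\qquad\sfb\ge cs^{3/4}-Cs,\qquad|\E[f;\Gamma^c]|\le C\eps(s^2+\eps).
\end{equation}

For the first bound, expand $\exp\int_0^sU(\om_t)\d t$ around $\beta=0$. The constant and linear terms are orthogonal to $F$, and the remainder is $O(s\sup|\beta|^2)$, which has mean $O(s^2)$.

For the second, write $\psi(x)\Q[F\int_0^s\xi\,\d t\,|\,\om_0=x]$ by the Feynman--Kac formula. Under Brownian motion, $\|\int_0^sV_{\om_t}\d t\|$ is of order $s^{3/4}$. So the expression equals $\psi(x)$ times the Brownian expectation of $F\int_0^sV_{\om_t}\d t$, up to $O(s)$ in $L^2(\d x;\fh)$. By scaling, this expectation has norm $c's^{3/4}$ for a constant $c'$. We have $c'>0$ because, for $s=1$ and $\om_0=0$, the Brownian expectation of $F\e^{ik\cdot\om_t}$ is
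$$\tfrac12\e^{-1/8-|k|^2t/2}\Big(\cosh\big(k_1\min(t,1-t)/2\big)-1\Big),$$
which is positive for $k_1\ne0$ and $0<t<1$.

For the third, note that $\Gamma\in\cG_{[-1,1]}$ and use $\nu_{[-1,1]}$. By Lemma \ref{short}, omitting $\cH_{[-1,1]}$ from the weight costs $O(\eps)$. The remaining weight is $\e^X$, where $X=\int_{-1}^1\Phi_t(\om_t)\d t$ and each $\Phi_t$ is the potential of a positive measure of mass at most $2$. Let $X_+$ and $X_-$ be the parts of $X$ over $[0,s]$ and $[-s,0]$. Since $F$ and $\theta F$ are conditionally centred, under the Brownian bridge $f\e^X$ has the same mean as
$$f\e^{X-X_+-X_-}(\e^{X_+}-1)(\e^{X_-}-1).$$
This mean is at most $\|\e^X\|_5\|X_+\|_{5/2}\|X_-\|_{5/2}\le Cs^2$ in absolute value, because $\om_t$ has a bounded density for $|t|\le\frac12$ and $|x|^{-1}\in L^{5/2}_{\rm loc}$. The normalizing constant is at least one, and $\hP_\eps(\Gamma^c)\le C\eps$. This proves \eqref{claims}.

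For small $s$, \eqref{general} and \eqref{claims} give $\liminf_{\eps\to0}\sd(1)/\eps\ge cs^{3/2}>0$.

{\it Step 4: Conclusion.} Suppose that $\sd(L)/\min(1,\eps L)\to0$ along a sequence with $\eps\to0$. By monotonicity we may decrease $L$ so that, in addition, $\eps L\to0$. Along a subsequence $L$ is bounded or tends to infinity. This contradicts Step 3 or Step 2.
\end{proof}

\subsection{Long intervals.}

\begin{prop}\label{MW}
$1-\sd(L)\le4\e^{-c\eps L}$.
\end{prop}
\begin{proof}
Let $s=K/\eps$ and $I=[0,6s]$. Put
$$Y=\frac1s\int_{3s}^{4s}\om_t\,\d t-\frac1s\int_s^{2s}\om_t\,\d t,\qquad E=\{|Y|\le Ms^{-1/2}\}.$$
By \eqref{gap}, $\Q|Y|^2\le C/s$. We fix $M$ so that $\Q(E^c)\le1/32$. We claim that for large $K$, $\nu_I(E)\le1/16$ for every boundary condition.

Let $\varphi$ vanish outside $[2s,5s]$, equal $1$ on $[3s,4s]$, and be linear in between. Let $\nu^y$ be the image of $\nu_I$ under $\om\mapsto\om+\varphi y$. This map shifts $Y$ by $y$. Take $y$ uniform in the ball of radius $r=\vartheta\eps\sqrt s$. By the Cameron--Martin formula, the average over $y$ of the entropy of $\nu_I$ relative to $\nu^y$ is at most $r^2\int\dot\varphi^2$ plus the average of $\nu_I[\cW_I(\om)-\cW_I(\om-\varphi y)]$.

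By Newton's theorem, the spherical average of $|x|^{-1}-|x-x'|^{-1}$ over $|x'|=d$ is $(|x|^{-1}-d^{-1})_+$. Its integral over $x$ is $2\pi d^2/3$. If $\varphi(t)\ne\varphi(t')$, then one of the two times, say $t$, lies in $[2s,5s]$. Lemmas \ref{short} and \ref{DLR}, applied to the interval of radius $1\wedge|t-t'|$ around $t$, bound the density of $\om_t-\om_{t'}$ under $\nu_I$ by $C(1+|t-t'|^{-3/2})$. So the average entropy is at most
$$r^2\!\int\dot\varphi^2+Cr^2\iint\eps\e^{-\eps|t-t'|}\big(1+|t-t'|^{-3/2}\big)(\varphi(t)-\varphi(t'))^2\,\d t\,\d t'\le\frac{Cr^2}{\eps^2}\int\dot\varphi^2\le C\vartheta^2 .$$
The average of $\nu^y(E)$ is at most $(Ms^{-1/2}/r)^3=(M/\vartheta K)^3$. By Pinsker's inequality, $\nu_I(E)\le(M/\vartheta K)^3+C\vartheta$. Choosing $\vartheta$ small and then $K$ large proves the claim.

Place $n=\lfloor L/6s\rfloor$ consecutive copies of $I$ in $[0,L]$, with corresponding events $E_1,\dots,E_n$. By the claim, any $k$ of them occur together with $\hP_\eps$-probability at most $16^{-k}$. The event $E$ depends only on $[s,4s]$. So by \eqref{gap}, the transition operator of $\Q$ across $I$, restricted to $E^c$, has norm at most $\Q(E^c)+2\e^{-\gamma s}\le1/16$ on $L^2(\rho)$. Hence any $k$ of the events fail together with $\Q$-probability at most $16^{-k}$. If $B$ is the event that at least $n/2$ of them occur, then $\hP_\eps(B)+\Q(B^c)\le2\cdot2^n16^{-n/2}=2^{1-n}$.
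\end{proof}

\begin{prop}\label{overlap}
$1-\sd(L)\ge c\,\e^{-C\eps L}$.
\end{prop}
\begin{proof}
Let $\ell_0=\tau_1/\eps$, where $\tau_1$ is a small constant. By monotonicity we may assume $L\ge\ell_0$. We compare the windows $[a,b]=[-\ell/2,\ell/2]$ for $\ell=\ell_0$ and for $\ell=\ell_1:=L+2R$, each under $\hP_{\eps,T+\ell/2}$.

The {\it exterior} $\sigma$ consists of the increments on the two outer intervals of length $T$ and of $\om_b-\om_a$. Its state space does not depend on $\ell$. Call $\sigma$ {\it good} if, for some choice of origin, $\|A^\pm\|^2<M\eps$ and $|\om_a|,|\om_b|<\log^2(1/\eps)$. We choose this origin measurably, and write $x,x'$ for the two endpoints. By Corollary \ref{conc} and the uniform tail bound stated after \eqref{recentre}, we can fix $M$ so that, for $\ell=\ell_0$ and large $T$, the exterior is good with probability at least $\frac12$.

The left side of \eqref{recentre} contains all interactions except those within a single outer interval. So for good $\sigma$, the joint law of $\sigma$ and the path in the window is
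$$\frac{\e^{g_0\ell}}{Z(2T+\ell)}\,m_T(\d\sigma)\,S^U_\ell(x,x')\exp\big\{\eps^{-1}\e^{-\eps\ell}\la A^-,A^+\ra+G_I\big\}\,\Q_{x,x'}(\d\om),$$
where $m_T$ does not depend on $\ell$. By \eqref{bridge}, $S^U_{\ell_1}(x,x')\ge\frac14S^U_{\ell_0}(x,x')$. For $\ell=\ell_0$ the exponential has mean at most $C$, by Lemma \ref{subgauss}, if $\tau_1$ is small. For $\ell=\ell_1$, the same lemma and $q_I\ge0$ show that the exponential is at least $c\,\e^{-C\eps L}$ with $\Q_{x,x'}$-probability at least $\frac9{10}$. Using \eqref{bridge} once more, we get for $B\in\cF_{[-L/2,L/2]}$
$$\hP_{\eps,T+\ell_1/2}(B)\ge c\,\e^{-C\eps L}\,\e^{g_0(\ell_1-\ell_0)}\frac{Z(2T+\ell_0)}{Z(2T+\ell_1)}\big(\Q(B)-\tfrac15\big)_+ .$$
By the definition of $g(\eps)$, the ratio of partition functions is at least $\frac12\e^{-g(\eps)(\ell_1-\ell_0)}$ along some sequence $T\to\infty$. Since $g(\eps)\le g_0+C\eps$, we obtain $\hP_\eps(B)\ge c\,\e^{-C\eps L}(\Q(B)-\frac15)_+$. So $\hP_\eps(B)+\Q(B^c)\ge c\,\e^{-C\eps L}$ for every such $B$.
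\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The lower bound on $1-\sd(L)$ follows from \eqref{upper} when $\eps L$ is small, and from Proposition \ref{overlap} otherwise. The upper bound follows from Proposition \ref{MW} when $\eps L$ is large, and from Proposition \ref{lower} otherwise.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec-thm2}

Fix $\tau>0$ and $K\ge2\tau$. Put $L=\tau/\eps$, $J=[0,L]$ and $I=[a,b]=[-K/\eps,K/\eps]$. Let $(e_j)$ be an orthonormal eigenbasis of $\cS$, and let $\Pi_0$ be the projection onto the span of the $\partial_iU$, which is the span of $e_1,e_2,e_3$. Under $\Q$,
\begin{equation}\label{FCLT}
X^\eps(t):=\sqrt\eps\int_0^{t/\eps}\xi_s\,\d s\ \Longrightarrow\ X(t):=\sum_j\sqrt{s_j/2}\,B_j(t)e_j\qquad\text{in }C([-K,K];\fh),
\end{equation}
with two-sided $B_j$. Indeed, finitely many coordinates converge by \cite{KV86}. By reversibility, the coordinates $j>n$ have total variance at most $|t|\sum_{j>n}s_j/2$. Equicontinuity follows from Lemma \ref{subgauss}. We identify $X$ with $B$, so that $\Pi x(t)=x(t)-t\,\Pi_0x(\tau)/\tau$.

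\subsection{The limit of the conditional laws.}
Under $\hP_\eps$ place the origin at $\zeta_a$, and put $\alpha^\pm=A^\pm/\sqrt\eps$. By Corollary \ref{conc}, the endpoints are admissible with probability $1-o(1)$, and
\begin{equation}\label{alpha}
\E\|\alpha^\pm\|^2\le C(1+K)
\end{equation}
with $C$ independent of $K$. For a path $x$ put
$$x^-(t)=\int_{-K}^t\e^{-(t-s)}\d x(s),\qquad x^+(t)=\int_t^K\e^{-(s-t)}\d x(s).$$
Integration by parts shows that these are continuous linear maps of $x$. Then $G_I=G(\alpha,X^\eps)$, where
$$G(\alpha,x)=\la\alpha^-,x^+(-K)\ra+\la\alpha^+,x^-(K)\ra+\int_{-K}^K\|x^-(t)\|^2\d t+\tfrac12\|x^-(K)\|^2 .$$
For $x=X^\eps$ we have $2\sqrt\eps\,x^-(t)=\Phi^-_{t/\eps}-U-\e^{-(t+K)}(\Phi_a^--U)$, and similarly for $x^+$. So $\E|G_I|\le C_K$ by Corollary \ref{conc}.

Let $\mathbf P_{K,\alpha}$ be the law of $X|_{[0,\tau]}$ when $X$ is weighted by $\e^{G(\alpha,X)}$. We shall see below that these weights are uniformly integrable for bounded $\alpha$. Let $\Psi_n(\alpha,\cdot)$ be the density, with respect to the law of $X|_{[0,\tau]}$, that results when the weight $\e^{G\wedge n}$ is used instead. For fixed $n$ and bounded $\alpha$, the functions $\e^{G(\alpha,\cdot)\wedge n}$ and $\Psi_n(\alpha,\cdot)$ are uniformly bounded and equicontinuous.

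Replacing $G_I$ by $G_I\wedge n$ changes $\nu_I$ by at most $\nu_I(G_I>n)$ in total variation, and this has mean at most $C_K/n$. Now consider the Pekar bridge with admissible endpoints. By \eqref{kernel} and \eqref{bridge}, up to $o(1)$ in total variation, the path on $J$ and the two parts of the path at distance at least $R$ from $J\cup\partial I$ are independent, with laws given by $\Q$. The omitted times contribute $O(\sqrt{\eps R})=o(1)$ to $X^\eps$. So by \eqref{FCLT}, the truncated conditional law of the path on $J$ is
\begin{equation}\label{density}
\Psi_n(\alpha,X^\eps|_{[0,\tau]})\,\d\Q+o(1)
\end{equation}
in total variation, uniformly for bounded $\alpha$.

\subsection{Passing to the increments.}
We claim that, uniformly over any bounded equicontinuous family of functions $\Psi$,
\begin{equation}\label{hidden}
\Q\Big|\Q\big[\Psi(X^\eps|_{[0,\tau]})\,\big|\,\cF_J\big]-1\Big|\ \longrightarrow\ \mathbf E\Big|\mathbf E\big[\Psi(X|_{[0,\tau]})\,\big|\,\Pi X\big]-1\Big| ,
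\end{equation}
where $\mathbf E$ is expectation with respect to $B$.

Under $\Q$ put $\Phi_J=\frac2L\int_JV_{\om_t}\d t=U+2\sqrt\eps X^\eps(\tau)/\tau$. With probability $1-o(1)$ the point $z=z(\Phi_J)$ is defined, and $n^\eps=z/\sqrt\eps$ is tight. The path $\tilde\om=\om-z$ is $\cF_J$-measurable. Let $\tilde X^\eps$ be formed from $\tilde\om$ as $X^\eps$ is from $\om$. Then $\Pi_0\tilde X^\eps(\tau)=0$, by the orthogonality property of $z$. Moreover
$$X^\eps(t)=\tilde X^\eps(t)(\cdot-z)+\frac{t(U_z-U)}{2\sqrt\eps}=\tilde X^\eps(t)-\frac t2\,n^\eps\cdot\nabla U+o(1)$$
in probability, by tightness. Hence $\tilde X^\eps=\Pi X^\eps+o(1)$ and $\Pi_0X^\eps(\tau)=-\frac\tau2n^\eps\cdot\nabla U+o(1)$.

Given $\cF_J$, the density of $n^\eps$ at $y$ is proportional to
$$\psi(\tilde\om_0+\sqrt\eps y)\,\psi(\tilde\om_L+\sqrt\eps y)\exp\int_JU(\tilde\om_t+\sqrt\eps y)\,\d t .$$
Expand the exponent in $y$. The linear term vanishes because $\Pi_0\tilde X^\eps(\tau)=0$. The quadratic term tends to $-\frac\tau4\|y\cdot\nabla U\|^2$, and the remainder is $O(\sqrt\eps|y|^3)$. Since $\tilde\om_0$, $\tilde\om_L$ and $n^\eps$ are tight, the conditional law of $n^\eps$ converges in probability to the corresponding Gaussian. So given $\cF_J$, the vector $\Pi_0X^\eps(\tau)$ is asymptotically centred Gaussian with covariance $\frac\tau2\Pi_0$. This is the law of $\Pi_0X(\tau)$, which is independent of $\Pi X$. Now \eqref{hidden} follows from \eqref{FCLT}.

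We average \eqref{density} over $\|\alpha\|\le r$ and apply \eqref{hidden}. Then we let $\eps\to0$, $n\to\infty$ and $r\to\infty$, in this order. With $\pi_\eps$ the law of $\alpha$, the result is that for each fixed $K$,
\begin{equation}\label{reduction}
\sd(\tau/\eps)-\Big\|{\rm law}(\Pi X)-\int\mathbf P_{K,\alpha}\Pi^{-1}\,\pi_\eps(\d\alpha)\Big\|_{\rm TV}\longrightarrow0 .
\end{equation}

\subsection{The Gaussian computation.}
Let $\mathcal C$ be the operator on $L^2[-K,K]$ with kernel $\frac12\e^{-|t-s|}$. It is trace class and has norm less than one. Its inverse is $1-\partial_t^2$ with the boundary conditions $f'(\mp K)=\pm f(\mp K)$. In terms of the white noises $\dot B_j$,
$$G(\alpha,X)=\sum_j\Big((r_j,\dot B_j)+\frac{s_j}2(\dot B_j,\mathcal C\dot B_j)\Big),\qquad r_j(t)=\sqrt{s_j/2}\,\big(\alpha_j^-\e^{-(K+t)}+\alpha_j^+\e^{-(K-t)}\big).$$
Since $s_j\le1$ and $\sum s_j<\infty$, the weights $\e^{G(\alpha,X)}$ are bounded in $L^p$ for some $p>1$ when $\alpha$ is bounded. This is the uniform integrability used above.

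Under the weighted law the $\dot B_j$ are independent Gaussians, with covariance $1+s_j(\mathcal C^{-1}-s_j)^{-1}$ and mean $m_j=(1-s_j\mathcal C)^{-1}r_j$. So $\mathbf P_{K,\alpha}$ is the law of $B+\int_0^\cdot Y^K\d t$, where the $Y_j^K$ are Gaussian and independent of each other and of $B$. The covariance of $Y_j^K$ is $s_j$ times the Green function of $\kappa_j^2-\partial_t^2$ with the above boundary conditions. Its mean solves
$$m_j''=\kappa_j^2m_j,\qquad(m_j-m_j')(-K)=\sqrt{2s_j}\,\alpha_j^-,\qquad(m_j+m_j')(K)=\sqrt{2s_j}\,\alpha_j^+ .$$

Let $K\to\infty$. For $j\ge4$ we have $\kappa_j\ge\kappa_4>0$. So on $[0,\tau]$ the Green function converges to $\e^{-\kappa_j|t-s|}/(2\kappa_j)$, uniformly in $j$, and $|m_j|\le C\e^{-\kappa_4K/2}(|\alpha_j^-|+|\alpha_j^+|)$. For $j\le3$ the Green function is that of a Brownian bridge on $[-K-1,K+1]$, whose increments on $[0,\tau]$ converge to Brownian increments. In this case $m_j$ is affine, with slope $(\alpha_j^+-\alpha_j^-)/(\sqrt2(K+1))$.

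The map $\Pi$ allows us to subtract $Y_j^K(0)$ from $Y_j^K$ for $j\le3$. After this subtraction, \eqref{alpha} shows that the means tend to zero in probability in $L^2([0,\tau];\ell^2)$, uniformly in small $\eps$. Since $\sum s_j<\infty$, the centred parts converge in law to $Y$ in the same space. By the Cameron--Martin formula, the law of $B+\int_0^\cdot y\,\d t$ is Lipschitz in $y\in L^2([0,\tau];\ell^2)$ for the total variation distance. Hence the norm in \eqref{reduction} tends to $\Theta(\tau)$ when $\eps\to0$ and then $K\to\infty$. This proves Theorem \ref{thm2}.\qed

\end{document}
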